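\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}

\title{Koszul cycles and exterior powers of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the regularity bound of
Bruns, Conca and R\"omer for Koszul cycles in dimension $\leq 1$; see
Theorem \ref{main}. It compares the cycles directly with an exterior
power of the first syzygy module. The same comparison gives the bound
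for the cycles of every ideal in at most four variables, see
Proposition \ref{four}, and shows that in dimension $0$ the cycles of
high degree are generated by products of syzygies; see Theorem
\ref{gen}.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring over a field $K$, let $I$ be a
homogeneous ideal and $M$ a finitely generated graded module. Write
$Z_t(I,M)$ for the cycles of homological degree $t$ in the Koszul
complex of $I$ with coefficients in $M$. Motivated by the syzygies of
Veronese varieties, Bruns, Conca and R\"omer \cite[Theorem 3.5]{BCR}
proved that
\begin{equation}
\label{bound}
\reg Z_t(I,M)\leq t(\reg I+1)+\reg M
\end{equation}
if $\dim M/IM\leq 1$ and $\chara K$ is $0$ or $>t$. The purpose of
this note is to give a simpler proof of their theorem, under the same
hypotheses.

The original proof is an induction on $t$ in which the coefficient
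module changes at each step. It has two inputs. One is Caviglia's
regularity bound for tensor products \cite{Ca}, see also \cite{EHU}.
The other is that $Z_{s+t}(I,M)$ is a direct summand of
$Z_s(I,Z_t(I,M))$, which is obtained in \cite[Section 2]{BCR} by
constructing chain maps between iterated Koszul complexes. The later
subadditivity theorems of Conca and Murai \cite{CM} and of Lamei and
Nemati \cite{LN} rest on the same two inputs.

We need neither of them, and there is no induction on $t$. Let
$0\to Z\to F\to I\to 0$ be the minimal presentation of $I$. The point
is that the three-term complex
$$
\textstyle 0\to \bigwedge^tZ\otimes M\to \bigwedge^tF\otimes M\to
\bigwedge^{t-1}F\otimes M
$$
is exact away from the support of $M/IM$, and that for an upper bound
on regularity a complex with homology of dimension $\leq1$ is as good
as a resolution.

Section \ref{notation} fixes the notation and proves this last
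principle, Lemma \ref{chase}. It is not new: it goes back to Gruson,
Lazarsfeld and Peskine \cite[Lemma 1.6]{GLP}, and Chardin
\cite[Section 3]{Ch} gives versions for modules and uses them to bound
the regularity of multiple tensor products.

Section \ref{bounds} contains the proof of (\ref{bound}), which
consists of two applications of \ref{chase}. Its model is the kernel
bundle method of Green and Lazarsfeld, in which an exterior power of a
vector bundle is treated as a summand of a tensor power; see
\cite[Section 1.8]{L}, and Yang \cite{Y} for a recent application of
this idea. The closest arguments for Koszul cycles that we know are
\cite[Proposition 3.2]{CM} and \cite[Section 3]{LN}. They use that
$Z_t(I,S)\otimes Z_s(I,M)\to Z_t(I,Z_s(I,M))$ is an isomorphism away
from $V(I)$, and then invoke the two inputs above. Our contribution is
to bypass the iterated cycles by means of the three-term complex. This
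also gives (\ref{bound}) for $M=S$ and all ideals in at most four
variables, under the same assumption on $\chara K$; see \ref{four}.

In Section \ref{generating} we read off from the same complex the
polynomial ring case of \cite[Theorem 5.2]{BCR}, with powers of the
maximal ideal replaced by any $I$ and $M$ such that $\dim M/IM=0$. The
results of \cite{BCR} on general Koszul algebras and on Segre-Veronese
rings are not treated here.

\section{Notation and generalities}
\label{notation}

Let $S=K[x_1,\dots,x_n]$ be standard graded and
$\mm=(x_1,\dots,x_n)$. All $S$-modules other than localizations and
local cohomology modules are finitely generated and graded, and maps
between them have degree $0$. We use three textbook facts about an
$S$-module $N$; see \cite[Chapter 4 and Appendix 1]{E}.
\begin{itemize}
\item[(R1)] One has $\reg N\leq a$ if and only if, for all $k$, the
$k$-th module of the minimal free resolution of $N$ is generated in
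degrees $\leq a+k$. Equivalently, $H^i_\mm(N)_j=0$ whenever $i+j>a$.
\item[(R2)] $H^i_\mm(N)=0$ for $i>\dim N$.
\item[(R3)] $\reg U\leq\max\{\reg N,\ \reg (N/U)+1\}$ for every
submodule $U\subseteq N$.
\end{itemize}

Given an ideal $I$, let $\phi:F\to S$ be the map from a free module
defined by a minimal system of generators of $I$, and set
$Z=\ker\phi$. The Koszul complex of $I$ with coefficients in $M$ has
components $K_t=\bigwedge^tF\otimes M$. Its cycles and boundaries are
denoted by $Z_t=Z_t(I,M)$ and $B_t$. We write $Z^tM$ for the image of
the natural map $\bigwedge^tZ\otimes M\to K_t$. Products of cycles are
cycles, so $Z^tM\subseteq Z_t$.

\begin{lem}
\label{chase}
Let $C:\cdots\to C_1\to C_0\to 0$ be a complex of $S$-modules with
differential $\partial$, and let $a$ be an integer. Assume that
$\reg C_k\leq a+k$ for all $k\geq 0$ and $\dim H_k(C)\leq 1$ for all
$k\geq 1$. Then $\reg (C_k/\partial C_{k+1})\leq a+k$ for all
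$k\geq0$. In particular, $\reg H_0(C)\leq a$.
\end{lem}

\begin{proof}
Set $N_k=C_k/\partial C_{k+1}$ and consider the exact sequences
\begin{gather*}
0\to \partial C_{k+1}\to C_k\to N_k\to 0,\\
0\to H_{k+1}(C)\to N_{k+1}\to \partial C_{k+1}\to 0.
\end{gather*}
Let $i\geq 0$ and $i+j>a+k$. Since $H^i_\mm(C_k)_j=0$ and
$H^{i+2}_\mm(H_{k+1}(C))=0$, they yield an injection and a surjection
$$
H^i_\mm(N_k)_j\hookrightarrow H^{i+1}_\mm(\partial C_{k+1})_j
\twoheadleftarrow H^{i+1}_\mm(N_{k+1})_j.
$$
If the left term is nonzero, so is the right one. The inequality
$i+j>a+k$ persists when $i$ and $k$ are both raised by $1$. Repeating
the step, we would reach nonzero local cohomology of index $>n$,
contrary to (R2). Hence $H^i_\mm(N_k)_j=0$.
\end{proof}

\begin{lem}
\label{split}
Let $A$ be a local ring, $\psi:G\to A$ a surjective linear form on a
finite free $A$-module, and $L=\ker\psi$. Then $L$ is free, and for
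every $A$-module $N$ and $t\geq1$ the following sequence, whose last
map is the Koszul differential, is exact:
$$
\textstyle 0\to\bigwedge^tL\otimes N\to\bigwedge^tG\otimes N\to
\bigwedge^{t-1}G\otimes N.
$$
\end{lem}

\begin{proof}
Write $G=L\oplus Ae$ with $\psi(e)=1$. Then $L$ is free and
$\bigwedge^tG=\bigwedge^tL\oplus (e\wedge\bigwedge^{t-1}L)$. The
differential kills the first summand and maps the second
isomorphically onto the direct summand $\bigwedge^{t-1}L$ of
$\bigwedge^{t-1}G$. This remains true after tensoring with $N$.
\end{proof}

\section{Bounds for Koszul cycles}
\label{bounds}

\noindent{\bf Conventions:} From now on $t\geq1$, $M\neq0$ and
$0\neq I\neq S$. Nothing is lost, since $Z_0=M$ and, for $t\geq1$, one
has $Z_t=0$ in the other excluded cases.
\medskip

\begin{thm}[Bruns, Conca and R\"omer]
\label{main}
If $\dim M/IM\leq 1$ and $\chara K$ is $0$ or $>t$, then
$$\reg Z_t(I,M)\leq t(\reg I+1)+\reg M.$$
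\end{thm}

\begin{proof}
Set $c=\reg I\geq 1$ and $b=t(c+1)+\reg M$. Let $P$ be the minimal
free resolution of $Z$. We apply \ref{chase} to the complexes
$$
C=P^{\otimes t}\otimes M\qquad\text{and}\qquad
\textstyle D:\ 0\to\bigwedge^tZ\otimes M\to K_t\to K_{t-1}\to0,
$$
where $K_{t-1}$ sits in position $0$.

(1) \emph{In positive positions the homology of $C$ and of $D$ is
supported in $\Supp M/IM$, and so has dimension $\leq1$.} At a prime
$\pp$ outside this support, either $M_\pp=0$ and both complexes
vanish, or $\phi_\pp$ is surjective. In the latter case \ref{split}
gives the claim for $D$ and shows that $Z_\pp$ is free. Then $P_\pp$
is homotopy equivalent to $Z_\pp$ placed in position $0$, and the
claim for $C$ follows.

(2) \emph{One has $\reg(\bigwedge^tZ\otimes M)\leq b$.} By (R1) for
$I$, the module $P_k$ is generated in degrees $\leq c+1+k$. So $C_k$
is a direct sum of modules $M(-d)$ with $d\leq t(c+1)+k$, and
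$\reg C_k\leq b+k$. By \ref{chase}, the module
$H_0(C)=Z^{\otimes t}\otimes M$ has regularity $\leq b$. It has
$\bigwedge^tZ\otimes M$ as a direct summand, because the projection
$Z^{\otimes t}\to\bigwedge^tZ$ has the section
$$
z_1\wedge\dots\wedge z_t\mapsto\frac1{t!}\sum_\sigma \sgn(\sigma)\,
z_{\sigma(1)}\otimes\dots\otimes z_{\sigma(t)}.
$$

(3) As $F$ is generated in degrees $\leq c$, we have
$\reg K_t\leq b-t\leq b-1$ and $\reg K_{t-1}\leq b-t-c\leq b-2$.
Together with (1) and (2), this shows that \ref{chase} applies to $D$
with $a=b-2$. It gives
\begin{equation}
\label{cok}
\reg (K_{t-1}/B_{t-1})\leq b-2\qquad\text{and}\qquad
\reg (K_t/Z^tM)\leq b-1.
\end{equation}
By the first inequality and (R3), $\reg B_{t-1}\leq b-1$. Since
$K_t/Z_t\cong B_{t-1}$, another use of (R3) gives $\reg Z_t\leq b$.
\end{proof}

\begin{rem}
(a) For $t=1$ the estimate for $B_{t-1}$ reads
$\reg IM\leq\reg I+\reg M$. Thus the inequality that starts the
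induction in \cite{BCR} is here a consequence of the proof.

(b) The characteristic is used only to divide by $t!$ in step (2). We
do not decide whether the assumption on it can be dropped, as asked in
\cite[Question 3.6(1)]{BCR}.
\end{rem}

In \cite[Question 3.6(2)]{BCR} it is asked whether (\ref{bound}) holds
for $M=S$ and arbitrary $I$. Conca and Murai \cite[Section 2]{CM}
found counterexamples, some of them in six variables. Since the
dimension hypothesis entered our proof only through step (1), we
obtain a positive answer in a range of cases.

\begin{prop}
\label{four}
Let $\chara K$ be $0$ or $>t$. Assume that
$\pd_{S_\pp}(S/I)_\pp\leq2$ for every prime $\pp$ with
$\dim S/\pp\geq2$. Then
$$\reg Z_t(I,S)\leq t(\reg I+1).$$
The assumption on $I$ is always satisfied if $n\leq4$.
\end{prop}

\begin{proof}
Take $M=S$ in the proof of \ref{main}. It suffices to show that
$C_\pp$ and $D_\pp$ are exact in positive positions whenever
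$\dim S/\pp\geq 2$. The module $Z_\pp$ is free, being a second syzygy
of $(S/I)_\pp$. This settles $C_\pp$ as before.

For $D_\pp$ we must show that $\bigwedge^tZ_\pp\to (Z_t)_\pp$ is an
isomorphism. Both modules are reflexive: the first is free and the
second is the kernel of a map of free modules. As $S_\pp$ is normal,
it is enough to check the claim at primes $\qq\subseteq\pp$ of height
$\leq 1$. There $IS_\qq=(g)$ with $g\neq0$, so $\phi_\qq=g\psi$ with
$\psi$ surjective. The forms $\phi_\qq$ and $\psi$ have the same
Koszul cycles, and \ref{split} applies.

Finally, if $n\leq4$ and $\dim S/\pp\geq2$, then $S_\pp$ has global
dimension $\leq2$.
\end{proof}

\section{Generating Koszul cycles}
\label{generating}

We have not yet used the second inequality in (\ref{cok}). It controls
the difference between cycles and products of syzygies.

\begin{thm}
\label{gen}
Assume that $\dim M/IM=0$ and that $\chara K$ is $0$ or $>t$. Set
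$b=t(\reg I+1)+\reg M$. Then $Z_t(I,M)$ and $Z^tM$ coincide in degrees
$\geq b$, and $\reg Z^tM\leq b$.
\end{thm}

\begin{proof}
By step (1) in the proof of \ref{main}, the module $Z_t/Z^tM=H_1(D)$
has finite length. It is therefore contained in $H^0_\mm(K_t/Z^tM)$,
which vanishes in degrees $\geq b$ by (\ref{cok}). The second
assertion follows from (\ref{cok}), (R3) and $\reg K_t\leq b-1$.
\end{proof}

For $I=\mm^c$ and $M=S$ the module $Z^tM$ is generated in degree
$b=t(c+1)$, so \ref{gen} also shows that it has a linear resolution.
This recovers both assertions of \cite[Theorem 5.2]{BCR} for
polynomial rings.

\end{document}
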